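\documentclass[onecolumn,aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\bR}{\mathbf R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Moving breathers in bent DNA: an explicit transmission law and windows of total reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a Peyrard--Bishop chain with dipole interaction indicate that a moving breather crosses a parabolic bend when its kinetic energy exceeds a critical value, which was computed numerically. We solve this scattering problem for breathers of small amplitude, for any fixed curvature $\kappa$, when the dipole parameter $J$ is small compared with the stacking constant $k$. The arms of the parabola turn out to be coupled by a Coulomb potential, which repels even waves and attracts odd ones. We prove an explicit formula for the transmitted fraction of the energy. It oscillates between $0$ and $1$, so no single critical energy exists in this regime. There is instead a sequence of velocities, asymptotically proportional to $J\kappa\ln(k/J)$, at which the breather is alternately reflected and transmitted intact.
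\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers are time-periodic, spatially localized solutions of nonlinear lattices \cite{MA94,FW98}. Some of them can travel, which makes them candidates for energy carriers in the Peyrard--Bishop model of DNA \cite{PB89}. If the base pairs also interact as dipoles \cite{CAGR02}, the equations depend on the conformation of the molecule, and one can ask which breathers get through a bend.

Cuevas, Palmero, Archilla and Romero \cite{CPAR02} found in simulations that a parabolic bend acts as a potential barrier. Cuevas, Starikov, Archilla and Hennig \cite{CSAH04} then obtained a realistic value of the dipole parameter, and computed the critical kinetic energy and velocity numerically as functions of the curvature. Thresholds have also been found in curved nonlinear Schr\"odinger (NLS) chains \cite{CGM01}. Static breathers and bubbles at bends are treated in Refs.~\cite{ACG01,LCBAG04}, and Ref.~\cite{JSC09} gives rigorous results on static breathers in inhomogeneous chains. We know of no published formula for the transmission in the model of Ref.~\cite{CSAH04}.

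In this paper we prove such a formula for breathers of small amplitude. The Morse potential and the full dipole interaction are kept, and the curvature need not be small. In its simplest, leading-order form, the formula says that a breather with wave number $q$ transmits the fraction
\begin{equation}
\cos^2(g+\arctan g),\qquad g=\frac{J\kappa}{4kq}\ln\frac1q, \label{simple}
\end{equation}
of its energy. Theorem~\ref{th1} gives a more precise law, and shows that the values $0$ and $1$ are attained exactly and repeatedly. Theorem~\ref{th2} carries the law over to the nonlinear dynamics. In particular, a slow breather can cross a bend that sends a faster one back. The narrow breathers simulated in Ref.~\cite{CSAH04} are outside the range of these theorems.

Several ingredients come from earlier work. Fano resonances due to a few couplings across a bend appear in Refs.~\cite{MK05,C09}, and resonant reflection of solitons in Ref.~\cite{MFM03}. Reflection windows caused by an impurity mode are known for kinks \cite{KFV91}. The splitting of a fast NLS soliton according to linear scattering coefficients was proved for a delta potential by Holmer, Marzuola and Zworski \cite{HMZ07}. The NLS approximation for homogeneous chains was justified, with a normal form, by Giannoulis and Mielke \cite{GM06}. Our matching of Coulomb waves to a short-range core follows Bethe \cite{B49}. What is new is the Coulomb coupling generated by the parabola, the resulting law, and its proof.

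\section{Calculation of the coupling between the arms}
\label{sec:geo}

The unit of length is the distance $a_{\rm bp}=3.4$~\AA\ between base pairs. Their positions are $\vec r_n=(x_n,y_n)$, $n\in\mathbb Z$, with $y_n=\kappa x_n^2/2$, $x_{-n}=-x_n$, $x_n$ increasing and $|\vec r_{n+1}-\vec r_n|=1$. Bending changes the dipole kernel by
\[
W_{nm}=|\vec r_n-\vec r_m|^{-3}-|n-m|^{-3}\quad(n\ne m),\qquad W_{nn}=0 .
\]
We write $\br n=1+|n|$ and $s=1+|n|+|m|$, and $\Delta$ is the discrete Laplacian. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and those called $c$, may depend on $\kappa$ and on the parameters declared to be fixed below. Define
\[
d_{nm}^2=1+(n+m)^2+4|n-m|/\kappa,\qquad M_{nm}=d_{nm}^{-3}.
\]
Then $d_{nm}^2\asymp s+(n+m)^2\asymp\br n+(n+m)^2$. The first and second differences of $d_{nm}^2$ in $m$ are $O(d_{nm})$ and $O(1)$. Hence
\begin{equation}
\sum_m d_{nm}^{-p}\lesssim\br n^{(1-p)/2}\quad(p>1),\qquad |\Delta_mM_{nm}|\lesssim d_{nm}^{-5}. \label{sums}
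\end{equation}

\begin{lemma}\label{l1}
$W=M+S$, where
\begin{equation}
|S_{nm}|\lesssim s^{-3}+s^{-1}\ln(2s)\,d_{nm}^{-3}. \label{S}
\end{equation}
In particular $|W_{nm}|\lesssim d_{nm}^{-3}$ and $\sum_{n,m}s^{3/4}|S_{nm}|<\infty$.
\end{lemma}

\begin{proof}
For $n\ge0$, the bond from $\vec r_n$ to $\vec r_{n+1}$ has slope $\kappa(x_n+x_{n+1})/2$, which increases with $n$. So $y_1\le y_{n+1}-y_n\le1$. Thus $y_n\asymp n$, $x_n\asymp\sqrt n$, and the slope is $\asymp\br n^{1/2}$. It follows that $1-(y_{n+1}-y_n)\lesssim\br n^{-1}$, that $x_{n+1}-x_n\lesssim\br n^{-1/2}$, and that consecutive bonds differ in direction by $O(\br n^{-3/2})$.

Let $0\le n<m$ and $l=m-n$. The directions of the bonds between $n$ and $m$ span an angle $\phi\le\pi/2$. Hence $l\cos(\phi/2)\le|\vec r_m-\vec r_n|\le l$ and $|W_{nm}|\lesssim\phi^2l^{-3}$. If $m\le2n$ then $\phi\lesssim ls^{-3/2}$, and otherwise $l\asymp s$. In both cases $|W_{nm}|\lesssim s^{-3}$. For sites on the same arm $M_{nm}\lesssim s^{-3}$ as well.

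For opposite arms take the sites $-n$ and $m$, with $1\le n\le m$ and $l=m-n$. The bounds above give
\[
y_m-y_n=l\,[1+O(s^{-1}\ln2s)],\qquad y_n+y_m=n+m+O(\ln 2s),\qquad x_m-x_n\lesssim ls^{-1/2}.
\]
Therefore
\[
|\vec r_m-\vec r_{-n}|^2=(y_m-y_n)^2+\tfrac4\kappa(y_n+y_m)-(x_m-x_n)^2=d_{-n,m}^2[1+O(s^{-1}\ln2s)].
\]
The left side is also $\gtrsim s+l^2\asymp d^2_{-n,m}$, so we may raise it to the power $-3/2$. The subtracted term $(n+m)^{-3}$ is $O(s^{-3})$. The last claims follow from (\ref{sums}).
\end{proof}

The kernel $M$ couples the site $n$ to about $\sqrt{|n|}$ sites around its mirror image $-n$. Its total weight is close to $\kappa/(4|n|)$, which is the Coulomb law. To make this precise, put $d_n=d_{n,-n}=(1+8|n|/\kappa)^{1/2}$ and, for $0<q\le1$,
\begin{gather*}
p_n(l)=(d_n^2+l^2)^{-3/2},\qquad U_n(q)=\sum_lp_n(l)\cos ql,\qquad \Lambda=1+\ln(1/q),\\
E_{nm}=W_{nm}-p_n(n+m),\qquad Q_{nm}=U_n(q)\,\delta_{n,-m}+E_{nm}.
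\end{gather*}
Let $Z(z)=zK_1(z)$, where $K_0$ and $K_1$ are the modified Bessel functions. The function $Z$ decreases from $Z(0)=1$, and $Z'=-zK_0$ is bounded and decays exponentially. Moreover \cite{AS},
\[
1-Z(z)\lesssim z^2\ln(2+1/z),\qquad \int_z^\infty Z(z')\frac{dz'}{z'}=K_0(z)=-\ln\frac z2-\gE+O\big(z^2\ln\tfrac1z\big)\quad(z\to0),
\]
where $\gE$ is Euler's constant. For functions on $\mathbb R$ we write $\|\varphi\|_*=\|\varphi\|_\infty+\|\varphi'\|_\infty$.

\begin{lemma}\label{l2}
The limit
\begin{equation}
\gamma=\gamma(\kappa)=\lim_{N\to\infty}\Big[\sum_{|n|\le N}\sum_mW_{nm}-\frac\kappa2\ln N\Big] \label{gamma}
\end{equation}
exists. We have $\sum_{n,m}|Q_{nm}|\lesssim\Lambda$ and, for bounded Lipschitz functions $\varphi$ and $\psi$,
\begin{equation}
\sum_{n,m}\varphi(qn)Q_{nm}\psi(qm)=\gamma\varphi(0)\psi(0)+\int_{|\rho|>q}\frac{\kappa}{4|\rho|}Z\big(\sqrt{8q|\rho|/\kappa}\big)\varphi(\rho)\psi(-\rho)\,d\rho+O(q^{2/5})\|\varphi\|_*\|\psi\|_* . \label{form}
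\end{equation}
\end{lemma}

\begin{proof}
Since $d_{nm}^2-d_n^2-(n+m)^2=O(|n+m|)$, we have $|E_{nm}|\lesssim|S_{nm}|+d_{nm}^{-4}$. By (\ref{sums}), $\sum s^{2/5}|E_{nm}|<\infty$.

Poisson summation gives $U_n(q)=2d_n^{-2}\sum_{j\in\mathbb Z}Z(|q+2\pi j|d_n)$. The terms with $j\ne0$, and their $q$-derivatives, add up to $O(e^{-d_n})$. Let $I_n=[n,n+1]$ and $I_{-n}=-I_n$ for $n\ge1$, and let $I_0=\emptyset$. Put
\[
\Omega_q(x)=\frac{\kappa}{4|x|}Z\big(q\sqrt{8|x|/\kappa}\big),\qquad b_n(q)=U_n(q)-\int_{I_n}\Omega_q\,dx .
\]
The function $2X^{-1}Z(q\sqrt X)$ has derivative $O(X^{-2})$, uniformly in $q\in[0,1]$. So $|b_n(q)|\lesssim\br n^{-2}$. As $Z'$ is bounded, also $|b_n(q)-b_n(0)|\lesssim q\br n^{-1/2}$. Together these give $\sum_n|b_n(q)-b_n(0)|\lesssim q^{2/3}$.

The limit (\ref{gamma}) equals the convergent sum $\sum E_{nm}+\sum b_n(0)$. The bound on $Q$ follows from $\int_{|x|>1}\Omega_q=\kappa K_0(q\sqrt{8/\kappa})\lesssim\Lambda$.

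In the terms of (\ref{form}) that contain $E_{nm}$ or $b_n$, replace $\varphi(qn)\psi(qm)$ by $\varphi(0)\psi(0)$. The error is $O(q^{2/5})\|\varphi\|_*\|\psi\|_*$, because $\min(1,qs)\le(qs)^{2/5}$. In the other terms replace $\varphi(qn)\psi(-qn)$ by $\varphi(qx)\psi(-qx)$ under the integral over $I_n$. The error is $O(q\Lambda)\|\varphi\|_*\|\psi\|_*$.
\end{proof}

\section{The model}

We use the Hamiltonian of Ref.~\cite{CSAH04} on the infinite chain:
\[
H=\sum_n\Big[\frac{m_0}2\dot u_n^2+D(e^{-bu_n}-1)^2+\frac k2(u_{n+1}-u_n)^2+\frac J2\sum_{m\ne n}\frac{u_nu_m}{|\vec r_n-\vec r_m|^3}\Big].
\]
We measure $u_n$ in units of $1/b$ and time in units of $1/\omega_0$, where $m_0\omega_0^2=2Db^2$. With $C=k/(m_0\omega_0^2)$ and $\alpha=J/k$, the equations of motion are
\begin{equation}
\ddot u+Lu+\mathcal U'(u)=0,\qquad \mathcal U'(u)=e^{-u}-e^{-2u}-u=-\tfrac32u^2+\tfrac76u^3+O(u^4). \label{KG}
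\end{equation}
Here $L=1+C\cL$ and $\cL=\cL_0+\alpha W$, where
\[
(\cL_0u)_n=-(\Delta u)_n+\alpha\sum_{l\ne0}|l|^{-3}u_{n+l}
\]
describes the straight chain. We put $L_0=1+C\cL_0$.

The values $J=0.0031$~eV/\AA$^2$ and $k=0.24$--$0.30$~eV/\AA$^2$ used in Ref.~\cite{CSAH04} give $\alpha\approx0.01$ and $C=0.15$--$0.19$. We therefore treat $\alpha>0$ as small. We fix $\kappa>0$ and $0<C<3/4$. The bound on $C$ keeps the second harmonic above the phonon band. We also fix an arbitrary $\eta_0>0$ and consider the wave numbers
\begin{equation}
\frac{\alpha\kappa}{8\eta_0}\le q\le1,\qquad\text{so that}\quad\eta:=\frac{\alpha\kappa}{8q}\le\eta_0 . \label{range}
\end{equation}
In this range $\alpha\lesssim q$, and $\alpha\Lambda\to0$ uniformly as $\alpha\to0$.

\section{Moving breathers in a straight chain}

The symbols of $\cL_0$ and $L_0$ are
\[
\lambda(q)=2-2\cos q+2\alpha\sum_{l\ge1}\frac{\cos lq}{l^3},\qquad\omega(q)^2=1+C\lambda(q).
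\]
They are Lipschitz everywhere and smooth on $(0,2\pi)$. In the range (\ref{range}), $\lambda'=2\sin q\,[1+O(\alpha\Lambda)]$ and $\lambda''=2\cos q+O(\alpha\Lambda)$. Write $\omega=\omega(q)$ and $v=\omega'(q)>0$. For small $\alpha$ we have $\omega\omega''=C\lambda''/2-v^2>0$, because $\cos1>\frac34\sin^21$. Thus $v$ increases with $q$.

The envelope of a small wave packet obeys the NLS equation \cite{GM06}, which here reads
\begin{equation}
2i\omega A_\tau+\omega\omega''A_{\xi\xi}+\cN_0|A|^2A=0,\qquad \cN_0=\frac9{\omega(0)^2}+\frac{9/2}{\omega(2q)^2-4\omega^2}-\frac72 . \label{NLS}
\end{equation}
It will be justified in Theorem~\ref{th2}. Since $4\omega^2-\omega(2q)^2=3+4C(1-\cos q)^2+O(\alpha)$, we have $\cN_0\ge4-O(\alpha)$. So (\ref{NLS}) has the soliton
\begin{equation}
A=\sqrt{2\omega\omega''/\cN_0}\;e^{i\omega''\tau/2}\operatorname{sech}\xi . \label{sol}
\end{equation}
A \emph{moving breather of amplitude $\eps$} will mean a solution close to $2\eps\Re(\Phi e^{-i\omega t})$, where
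\[
\Phi_n=A(\eps(n-vt),\eps^2t)\,e^{iqn}
\]
and $A$ is this soliton.

Schwartz data for (\ref{NLS}) give global solutions whose Schwartz seminorms are bounded on bounded intervals of $\tau$ \cite{HNT86}. For any such solution, expand $\omega^2$ to second order at $q$ and use $\|F(\eps\,\cdot)\|_{\ell^2}\lesssim\eps^{-1/2}\|F\|_{H^1}$. This gives, in $\ell^2$,
\begin{equation}
\cD_0\Phi=\eps^2\cN_0|\Phi|^2\Phi+O(\eps^{5/2}),\qquad\cD_0=\partial_t^2-2i\omega\partial_t+L_0-\omega^2 . \label{free}
\end{equation}
The same holds with $n$ replaced by $-n$.

To leading order in $\eps$, the energy of the packet is $\mathcal E=2\eps\omega^2\|A\|_{L^2}^2$ and its action is $\mathcal E/\omega$. We define its kinetic energy as the excess over a packet at rest with the same action, $K=\mathcal E\,[1-\omega(0)/\omega]$. The ratio $K/\mathcal E$ increases with $v$. For small $q$ and $\alpha$, $v\simeq Cq$ and $K\simeq\frac12m^*v^2$, with effective mass $m^*=\mathcal E/C$.

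\section{Moving breathers in bent chains}

\subsection{Scattering of phonons}

With $\eta=\alpha\kappa/(8q)$ and $\gamma$ given by (\ref{gamma}), define
\begin{align}
\beta&=\eta\Big(\ln\frac\kappa q-2\gE\Big)-\arg\Gamma(1+i\eta),\nonumber\\
X&=\frac{e^{2\pi\eta}-1}{\pi}\Big[\ln\frac1{2q}-2\gE-\Re\frac{\Gamma'}{\Gamma}(1+i\eta)+\frac{2\gamma}\kappa\Big],\nonumber\\
\Theta(q)&=2\beta+\arctan X . \label{Theta}
\end{align}
The branch of $\arg\Gamma$ is continuous and vanishes at $\eta=0$.

\begin{theorem}\label{th1}
For all sufficiently small $\alpha$, the following hold in the range (\ref{range}).

(a) The equation $\cL\psi=\lambda(q)\psi$ has exactly one solution of the form
\begin{equation}
\psi_n=\mathbf 1_{n<0}\,(e^{iqn}+\cR e^{-iqn})+\mathbf 1_{n\ge0}\,\cT e^{iqn}+\chi_n,\qquad\chi_n\to0\quad(|n|\to\infty). \label{scat}
\end{equation}
Moreover $\chi\in\ell^2$, and $\lambda(q)$ is not an eigenvalue of $\cL$ on $\ell^2$.

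(b) There is a continuous real function $\Theta_*(q)$ such that
\[
|\cT|^2=\cos^2\Theta_*,\qquad|\cR|^2=\sin^2\Theta_*,\qquad|\Theta_*-\Theta|\lesssim\alpha^{1/4}.
\]
Also $|\cR|\lesssim\alpha\Lambda/q$.

(c) There are wave numbers $q_1>q_2>\dots>q_N$, with $N\ge(4\eta_0/\pi)\ln(1/\alpha)-c$, such that $\cT(q_\nu)=0$ for odd $\nu$ and $\cR(q_\nu)=0$ for even $\nu$. For fixed $\nu$ and $\alpha\to0$,
\begin{equation}
q_\nu=\frac{\alpha\kappa}{4g_\nu}\ln\frac1\alpha\,[1+o(1)],\qquad\text{where}\quad g_\nu+\arctan g_\nu=\frac{\nu\pi}2 . \label{qnu}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an exact reformulation.} For a bounded sequence $\psi$, put $\mu=2-2\cos q$ and $f=-\Delta\psi-\mu\psi$. Induction on $l\ge1$ gives
\[
\psi_{n+l}+\psi_{n-l}=2\cos(ql)\,\psi_n-\sum_{|j|<l}\frac{\sin q(l-|j|)}{\sin q}f_{n+j}.
\]
Let $p(l)$ be even, with $0\le p(l)\le l^{-3}$ and $p$ decreasing for $l\ge1$. Then
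\[
\sum_lp(l)\psi_{n+l}=\psi_n\sum_lp(l)\cos ql-\sum_j\tilde p(j)f_{n+j},\qquad \tilde p(j)=\sum_{l>|j|}p(l)\frac{\sin q(l-|j|)}{\sin q}.
\]
The inequality $|\sin ql|\le l\sin q$ and Abel summation give the two bounds in
\begin{equation}
|\tilde p(j)|\lesssim\min\big(\br j^{-1},\,q^{-2}\br j^{-3}\big). \label{ptilde}
\end{equation}
Apply this identity to the kernel $|l|^{-3}$ centred at $n$, and then to $p_n(l)$ centred at $-n$. We obtain
\begin{equation}
(\cL-\lambda)\psi=(1-\alpha P_0)f+\alpha W\psi=(1-\alpha P)f+\alpha Q\psi . \label{exact}
\end{equation}
Here $P_0$ is a convolution with a kernel obeying (\ref{ptilde}), and $(Pf)_n=(P_0f)_n+\sum_j\tilde p_n(j)f_{-n+j}$. By (\ref{ptilde}), $P$ has norm $O(\Lambda)$ on $\ell^1$ and on $\ell^\infty$. So $1-\alpha P$ is invertible on both spaces, and the equation $\cL\psi=\lambda\psi$ is equivalent to
\[
f=-\alpha(1-\alpha P)^{-1}Q\psi\in\ell^1 .
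\]

Extend $\psi$ to a continuous function of $\rho\in\mathbb R$ by setting $\psi(qn)=\psi_n$ and solving $\psi''+\psi=0$ between the nodes. The jump of $\psi'$ at $qn$ is $-f_n/\sin q$. The lattice equation is therefore equivalent to
\begin{equation}
-\psi''-\psi+\cV\psi=0,\qquad\cV\psi=\frac\alpha{\sin q}\sum_n\big[(1-\alpha P)^{-1}Q\psi\big]_n\,\delta(\rho-qn). \label{cont}
\end{equation}
By Lemma~\ref{l2}, $\cV$ maps bounded continuous functions to finite measures, with norm $O(\eta\Lambda)$.

Call a function \emph{outgoing} if it is asymptotic to multiples of $e^{i|\rho|}$ at both ends. If $\eta\Lambda$ is small, the Neumann series built on the free kernel $\frac i2e^{i|\rho-\rho'|}$ converges. It gives a unique solution of the form (\ref{scat}), with $|\cT-1|+|\cR|\lesssim\eta\Lambda$. This covers all $q\ge\alpha^{2/3}$. There $\eta\Lambda\lesssim\alpha^{1/4}$, and also $|\Theta|\lesssim\eta\Lambda$. In Steps 2--4 we assume $q\le\alpha^{2/3}$.

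\emph{Step 2: the Coulomb model.} Define
\[
\cV_0\psi=w(|\rho|)\,\psi(-\rho)+\frac{\alpha\gamma}q\,\psi(0)\,\delta(\rho),\qquad w(\rho)=\frac{2\eta}\rho\,Z\big(\sqrt{8q\rho/\kappa}\big)\mathbf 1_{\rho>q},
\]
and $\mathcal B=\cV-\cV_0$. Lemma~\ref{l2} and the bound $\alpha\Lambda^2\lesssim q^{2/5}$ give
\begin{equation}
\|\mathcal B\psi\|_{\rm meas}\lesssim\Lambda\|\psi\|_\infty,\qquad\Big|\int\varphi\,\mathcal B\psi\Big|\lesssim q^{2/5}\|\varphi\|_*\|\psi\|_* . \label{B}
\end{equation}
With $\cV_0$ in place of $\cV$, even ($+$) and odd ($-$) waves decouple. They solve
\begin{equation}
\varphi_\pm''=(\pm w-1)\varphi_\pm\quad(\rho>0),\qquad\varphi_+'(0)=\frac{4\eta\gamma}\kappa\varphi_+(0),\qquad\varphi_-(0)=0 . \label{half}
\end{equation}

We need two estimates for $\varphi''=(\tilde w-1)\varphi$, where $\tilde w$ is $\pm w$ or $\pm(2\eta/\rho)\mathbf 1_{\rho>q}$. On $[0,1]$ put $I(\rho)=\int_\rho^1\tilde w$ and $y=\varphi'+I\varphi$. Then
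\[
\varphi'=y-I\varphi,\qquad y'=Iy-(1+I^2)\varphi,\qquad |I|\lesssim\min(\Lambda,\ln(1/\rho)).
\]
The coefficients have bounded integrals, so the transfer matrices for $(\varphi,y)$ are $O(1)$.

On $[1,\infty)$ put $\varphi=r\sin\vartheta$ and $\varphi'=r\cos\vartheta$ for a real solution. Then $\vartheta'=1-\tilde w\sin^2\vartheta$ and $(\ln r)'=\frac12\tilde w\sin2\vartheta$. Since $\tilde w$ is monotone and $O(1/\rho)$, integration by parts gives $\int_\rho^{\rho'}\tilde we^{2i\vartheta}=O(1/\rho)$. Hence, for $1\le\rho<\rho'$,
\begin{equation}
\ln\frac{r(\rho')}{r(\rho)}=O(1/\rho),\qquad\vartheta(\rho')-\vartheta(\rho)=\rho'-\rho-\frac12\int_\rho^{\rho'}\tilde w+O(1/\rho). \label{wkb}
\end{equation}
Thus all transfer matrices for $(\varphi,\varphi')$ on $[0,\infty)$ are $O(\Lambda^2)$.

Normalize the solutions of (\ref{half}) by $\varphi_+\sim\cos(\rho+\delta_+)$ and $\varphi_-\sim\sin(\rho+\delta_-)$ at infinity. The scattering solution of the model is
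\[
\psi^0=e^{i\delta_+}\varphi_+(|\rho|)+ie^{i\delta_-}\operatorname{sgn}(\rho)\,\varphi_-(|\rho|).
\]
Its coefficients satisfy $\cT^0\pm\cR^0=e^{2i\delta_\pm}$. Let $h_\pm\sim e^{i\rho}$ solve the differential equations in (\ref{half}). The Wronskians $\mathsf w_\pm=\varphi_\pm'h_\pm-\varphi_\pm h_\pm'$ have modulus $1$. So the model has no nonzero outgoing solution, and its outgoing Green function is
\[
\cG(\rho,\rho')=\frac{\varphi_+(\rho_<)h_+(\rho_>)}{2\mathsf w_+}+\operatorname{sgn}(\rho\rho')\,\frac{\varphi_-(\rho_<)h_-(\rho_>)}{2\mathsf w_-}.
\]
Here $\rho_<$ and $\rho_>$ are the smaller and the larger of $|\rho|$ and $|\rho'|$. The function $\psi^0$, and $\cG$ in each of its variables, have $\|\cdot\|_*$ norm $O(\Lambda^c)$.

\emph{Step 3: comparison with the model.} A solution of (\ref{cont}) has the form (\ref{scat}) if and only if $\psi=\psi^0-\cG\mathcal B\psi$. By (\ref{B}),
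\[
\|\cG\mathcal B\psi\|_*\lesssim\Lambda^c\|\psi\|_\infty,\qquad\|\cG\mathcal B\psi\|_\infty\lesssim\Lambda^cq^{2/5}\|\psi\|_* .
\]
So $(\cG\mathcal B)^2$ has norm $O(\Lambda^cq^{2/5})<1/2$ on bounded continuous functions. Hence $(1+\cG\mathcal B)^{-1}=(1-\cG\mathcal B)(1-(\cG\mathcal B)^2)^{-1}$ exists and has norm $O(\Lambda^c)$. There is a unique solution, and
\[
\|\psi-\psi^0\|_\infty=\|(1+\cG\mathcal B)^{-1}\cG\mathcal B\psi^0\|_\infty\lesssim\Lambda^cq^{2/5}\lesssim q^{3/8}\le\alpha^{1/4}.
\]
Letting $\rho\to\pm\infty$ gives $\cT\pm\cR=e^{2i\delta_\pm}+O(\alpha^{1/4})$.

\emph{Step 4: the phases.} Let $F_\eta$ and $G_\eta$ be the Coulomb functions of order zero, which solve $\varphi''=(2\eta/\rho-1)\varphi$. Let $c_\eta^2=2\pi\eta/(e^{2\pi\eta}-1)$. Uniformly for $|\eta|\le\eta_0$ and $\rho\to0$ \cite[Ch.~14]{AS},
\begin{gather*}
F_\eta=c_\eta\rho+O(\rho^2),\qquad F_\eta'=c_\eta+O(\rho),\qquad c_\eta G_\eta=1+O(\rho|\ln\rho|),\\
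c_\eta G_\eta'=2\eta\Big[\ln2\rho+2\gE+\Re\frac{\Gamma'}\Gamma(1+i\eta)\Big]+O(\rho|\ln\rho|).
\end{gather*}
For $\rho\to\infty$, $G_\eta+iF_\eta=\exp i[\rho-\eta\ln2\rho+\arg\Gamma(1+i\eta)]+O(1/\rho)$, and this relation may be differentiated.

Since $w=0$ on $(0,q)$, the Cauchy data of $\varphi_+$ and $\varphi_-$ at $\rho=q$ are proportional to $(1,4\eta\gamma/\kappa)+O(q)$ and $(0,1)+O(q)$. Up to $O(q\Lambda)$, these are the data of
\[
c_\eta(G_\eta+XF_\eta)\qquad\text{and}\qquad F_{-\eta}/c_{-\eta},
\]
by the definition of $X$. Both functions have amplitude $\gtrsim1$ at infinity.

Put $\rho_1=q^{-1/2}$. On $(q,\rho_1]$ we have $|w-2\eta/\rho|\lesssim q\Lambda$. By Duhamel's formula and Step 2, the two sets of data still agree at $\rho_1$, up to $O(\Lambda^cq^{1/2})$. Beyond $\rho_1$ we use (\ref{wkb}), together with
\[
\frac12\int_{\rho_1}^\infty w=2\eta K_0\big(\sqrt{8q\rho_1/\kappa}\big)=-\eta\Big[\ln\frac{2q\rho_1}\kappa+2\gE\Big]+O(\Lambda q^{1/2}).
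\]
The dependence on $\rho_1$ cancels against the Coulomb phase $\eta\ln2\rho_1$. Modulo $\pi$, we find
\[
\delta_-=\beta+O(\Lambda^cq^{1/2}),\qquad\delta_+=-\beta-\arctan X+O(\Lambda^cq^{1/2}).
\]
With Steps 1 and 3, this shows that in the whole range (\ref{range})
\begin{equation}
\frac{\cT-\cR}{\cT+\cR}=e^{2i\Theta}+O(\alpha^{1/4}). \label{ratio}
\end{equation}

\emph{Step 5: decay, continuity and flux.} Substitute $\psi=-(\Delta\psi+f)/\mu$ into $M\psi$ and sum by parts:
\[
(W\psi)_n=(S\psi)_n-\frac1\mu\sum_m\big[(\Delta_mM_{nm})\psi_m+M_{nm}f_m\big].
\]
Each term is summable with the weight $\br n^{3/4}$. This follows from Lemma~\ref{l1}, from (\ref{sums}), and from $f\in\ell^1$ together with $\sum_n\br n^{3/4}M_{nm}\lesssim\sum_nd_{nm}^{-3/2}\lesssim1$.

By (\ref{ptilde}), $P_0$ has norm $O(\Lambda)$ on $\ell^1$ with the weight $(1+q|n|)^{3/4}$. So (\ref{exact}) gives $\sum\br n^{3/4}|f_n|<\infty$. Variation of constants then gives $|\chi_n|\le c_q\br n^{-3/4}$, with $c_q$ locally bounded in $q$. In particular $\chi\in\ell^2$. An $\ell^2$ eigenvector could be added to $\psi$, contradicting uniqueness. This proves (a).

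If $q'\to q$, these bounds show that every subsequence of the solutions has a further subsequence converging pointwise, with its coefficients, to a solution (\ref{scat}) at $q$. By uniqueness, $\cT$ and $\cR$ are continuous.

The solutions $\phi_n=\psi_n\pm\psi_{-n}$ behave as $\pm e^{-iqn}+(\cT\pm\cR)e^{iqn}$ for $n\to+\infty$. As $\cL$ is real and symmetric,
\[
\Im\sum_{|n|\le N<|m|}\bar\phi_n\cL_{nm}\phi_m=0 .
\]
The contribution of $W$ is $O\big(\sum_{l\ge1}l(N+l^2)^{-3/2}\big)=O(N^{-1/2})$. By dominated convergence, that of $\cL_0$ tends to $\lambda'(q)(1-|\cT\pm\cR|^2)$. Hence $|\cT\pm\cR|=1$.

The left side of (\ref{ratio}) is thus continuous and of modulus one. It equals $e^{2i\Theta_*}$ with $\Theta_*$ continuous and $|\Theta_*-\Theta|\lesssim\alpha^{1/4}$. This gives the formulas in (b). The bound on $\cR$ is in Step 1 when $\eta\Lambda$ is small, and is trivial otherwise.

\emph{Step 6: the windows.} We have $\Theta(1)=O(\alpha)$, while $\Theta=2\eta_0\ln(1/\alpha)+O(1)$ at the lower end of (\ref{range}). So $\Theta_*$ takes the values $\nu\pi/2$ for $\nu=1,\dots,N$. Let $q_\nu$ be the largest solution of $\Theta_*=\nu\pi/2$.

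Put $g=2\eta\ln(1/q)$. Then $\Theta=g+O(1)$, so $g$ is bounded at $q_\nu$ for fixed $\nu$. If $g$ is bounded and $\alpha\to0$, then $\eta\to0$, and (\ref{Theta}) reduces to
\[
\Theta=g+\arctan g+O(\eta).
\]
This is (\ref{simple}). It shows that $g\to g_\nu$ at $q_\nu$. Then $\ln(1/q_\nu)\sim\ln(1/\alpha)$, and (\ref{qnu}) follows.
\end{proof}

\subsection{Scattering of breathers}

Now $\alpha$ and $q$ are also fixed, and the amplitude $\eps$ tends to zero. The index $a=1,2,3$ labels the incident, reflected and transmitted waves. Their signs are $\varsigma_a=1,-1,1$, and their cut-offs are $\theta_1=\theta_2=\mathbf 1_{n<0}$ and $\theta_3=\mathbf 1_{n\ge0}$.

Let $A_0$ be a Schwartz function. Let $A_1,A_2,A_3$ solve (\ref{NLS}) with the data $A_0$, $\cR A_0$, $\cT A_0$ at $\tau=0$. Put
\[
(\Phi_a)_n=A_a\big(\eps(\varsigma_an-vt),\eps^2t\big)e^{i\varsigma_aqn},\qquad\Psi_0=\sum_a\theta_a\Phi_a+A_0(-\eps vt)\chi .
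\]
Up to errors smaller than any power of $\eps$, $\Psi_0$ equals $\Phi_1$ for $t\le-\eps^{-5/4}$ and $\Phi_2+\Phi_3$ for $t\ge\eps^{-5/4}$. Finally, write $[\Psi]=2\eps\Re\big(e^{-i\omega t}(\Psi,-i\omega\Psi)\big)$.

\begin{theorem}\label{th2}
Let $\alpha$ be sufficiently small, let $q$ satisfy (\ref{range}), and fix any $\tau_0>0$. Let $u$ solve (\ref{KG}) with $(u,\dot u)=[\Phi_1]+o(\eps)$ in $\ell^2\times\ell^2$ at $t=-\tau_0/\eps^2$. Then, as $\eps\to0$,
\[
\sup_{|t|\le\tau_0/\eps^2}\big\|(u,\dot u)-[\Psi_0]\big\|_{\ell^2\times\ell^2}=o(\eps).
\]
\end{theorem}

The packets have $\ell^2$ norm of order $\eps^{1/2}$ and height of order $\eps$. So the error is relatively small both in energy and site by site.

\begin{proof}
For small $\alpha$, the spectrum of $L$ and the number $\omega^2$ lie in an interval $[\omega_-^2,\omega_+^2]$ with $0<\omega_+<2\omega_-$, because $C<3/4$. The operators $Y_j=(L-j^2\omega^2)^{-1}$, $j=0,2,3$, are bounded on $\ell^2$ and on $\ell^\infty$. Indeed, they are small perturbations of resolvents of $1-C\Delta$ outside its spectrum. Let $\cD$ be $\cD_0$ with $L$ in place of $L_0$. Fix a small $\delta>0$. Norms without a subscript are those of $\ell^2$.

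\emph{Step 1: the linear residual.} Put $B_a=L\theta_a-\theta_aL_0$ and $e_a=(e^{i\varsigma_aqn})_n$. By Lemma~\ref{l1}, $B_a$ is the sum of $C\alpha M\theta_a$ and a kernel obeying (\ref{S}).

By (\ref{sums}), the $m$-th columns of $M\theta_a$, of $\Delta_m(M\theta_a)$ and of that kernel have norms $O(\br m^{-5/4})$, $O(\br m^{-9/4})$ and $O(\br m^{-11/5})$. In the term with $M\theta_a$, use $e_a=-\Delta e_a/\mu$ and sum by parts. For any sequence $h_m=O(\br m)$ we get
\begin{equation}
\|B_a(he_a)\|\lesssim\sum_m\br m^{-6/5}\Big(\frac{|h_m|}{\br m}+|h_{m+1}-h_m|\Big). \label{key}
\end{equation}

Equation (\ref{scat}) gives $(L-\omega^2)\chi=-B_1e_1-\cR B_2e_2-\cT B_3e_3$. Hence, with $\sigma=\eps t$,
\begin{gather*}
\cD\Psi_0-\sum_a\theta_a\cD_0\Phi_a=\sum_aB_a(h^ae_a)+\big[2i\eps\omega vA_0'(-v\sigma)+\eps^2v^2A_0''(-v\sigma)\big]\chi,\\
h^a_m=A_a(\eps\varsigma_am-v\sigma,\eps\sigma)-A_a(-v\sigma,0).
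\end{gather*}
For each $m$, the quotient $h^a_m/\eps$, set to zero for $|\sigma|>\tau_0/\eps$, converges in $L^1(d\sigma)$ to
\[
\varsigma_am\,\partial_\xi A_a(-v\sigma,0)+\sigma\,\partial_\tau A_a(-v\sigma,0).
\]
Its $L^1$ norm is $O(\br m)$, and that of $(h^a_{m+1}-h^a_m)/\eps$ is $O(1)$. By (\ref{key}) and dominated convergence in $m$, there is therefore an $F\in L^1(\mathbb R;\ell^2)$, independent of $\eps$, such that
\[
\int_{|t|\le\tau_0/\eps^2}\Big\|\cD\Psi_0-\sum_a\theta_a\cD_0\Phi_a-\eps F(\eps t)\Big\|\,dt\to0 .
\]
By Theorem~\ref{th1}(a), $L-\omega^2$ has dense range. So we can choose $\zeta\in C_c^\infty(\mathbb R;\ell^2)$ with $\int\|F-(L-\omega^2)\zeta\|\,d\sigma\le\delta$. Put $\Psi=\Psi_0-\eps\zeta(\eps t)$. Then
\begin{equation}
\int_{|t|\le\tau_0/\eps^2}\Big\|\cD\Psi-\sum_a\theta_a\cD_0\Phi_a\Big\|\,dt\le\delta+o(1). \label{lin}
\end{equation}
For $j\le3$ we have $\|\partial_t^j\Psi\|_\infty\lesssim\eps^j$ and $\|\partial_t^j\Psi\|\lesssim\eps^{j-1/2}$. These constants do not depend on $\delta$ once $\eps$ is small enough, and neither do those below.

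\emph{Step 2: the nonlinear residual.} Define
\[
u^\flat=2\eps\Re(e^{-i\omega t}\Psi)+3\eps^2\big[\Re(e^{-2i\omega t}Y_2\Psi^2)+Y_0|\Psi|^2\big]-\eps^3\sum_{j=2,3}\Re(e^{-ij\omega t}Y_jF_j),
\]
where $F_2=-12i\omega\eps^{-1}\partial_tY_2\Psi^2$ and $F_3=\frac73\Psi^3-9\Psi Y_2\Psi^2$. When $u^\flat$ is inserted into (\ref{KG}), the harmonics $0$, $2$ and $3$ cancel through order $\eps^3$. The residual is, in $\ell^2$,
\begin{gather*}
\Res=2\eps\Re\big(e^{-i\omega t}[\cD\Psi-\eps^2\cN(\Psi)]\big)+O(\eps^{7/2}),\\
\cN(\Psi)=9\Psi\,Y_0|\Psi|^2+\tfrac92\bar\Psi\,Y_2\Psi^2-\tfrac72|\Psi|^2\Psi .
\end{gather*}
Consider the difference $\cN(\Psi)-\cN_0\sum_a\theta_a|\Phi_a|^2\Phi_a$. Its norm is always $O(\eps^{-1/2})$.

For $|t|\ge\eps^{-5/4}$ the packets are separated and lie in $|n|\gtrsim\eps^{-5/4}$, up to negligible tails. The Schur test and (\ref{sums}) give $\|W\mathbf 1_{|n|>N}\|\lesssim1/N$. As the symbol of $L_0$ is Lipschitz, it follows that for these packets
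\[
Y_0|\Phi_a|^2=\frac{|\Phi_a|^2}{\omega(0)^2}+O(\eps^{1/2}),\qquad Y_2\Phi_a^2=\frac{\Phi_a^2}{\omega(2q)^2-4\omega^2}+O(\eps^{1/2}).
\]
So the difference has norm $O(\eps^{1/2})$ at these times. Multiplied by $\eps^2$ and integrated over $|t|\le\tau_0/\eps^2$, it contributes $O(\eps^{1/4})$. With (\ref{free}) and (\ref{lin}) we obtain
\begin{equation}
\int_{|t|\le\tau_0/\eps^2}\|\Res\|\,dt\le\eps\,[2\delta+o(1)]. \label{res}
\end{equation}

\emph{Step 3: the error.} Let $R=u-u^\flat$ and $\bR=(R,\dot R)$, and suppose that $\|\bR\|\le\eps$. The quantity
\[
\mathsf E=\tfrac12\|\dot R\|^2+\tfrac12\br{LR,R}+\sum_n\big[\mathcal U(u_n^\flat+R_n)-\mathcal U(u_n^\flat)-\mathcal U'(u_n^\flat)R_n\big]
\]
is comparable to $\|\bR\|^2$. Its derivative is
\begin{align*}
\dot{\mathsf E}&=-\br{\Res,\dot R}+\sum_n\dot u_n^\flat\big[\mathcal U'(u_n^\flat+R_n)-\mathcal U'(u_n^\flat)-\mathcal U''(u_n^\flat)R_n\big]\\
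&=\eps\Re\Big(3i\omega e^{-i\omega t}\sum_n\Psi_nR_n^2\Big)+O\big(\eps^2\|\bR\|^2+\|\Res\|\,\|\bR\|\big).
\end{align*}

We remove the first term by a normal form. We have $\dot\bR=\mathcal A\bR+O(\eps\|\bR\|+\|\Res\|)$, where $\mathcal A(R,\dot R)=(\dot R,-LR)$ has its spectrum in $\pm i[\omega_-,\omega_+]$. On bounded complex bilinear forms, consider the map
\[
\mathfrak L\mathsf b=\mathsf b(\mathcal A\,\cdot,\cdot)+\mathsf b(\cdot,\mathcal A\,\cdot).
\]
It is a sum of two commuting operators, each with spectrum inside that of $\mathcal A$. So its spectrum lies in $\{ix:|x|\le\omega_+-\omega_-\text{ or }|x|\ge2\omega_-\}$. This set does not contain $i\omega$.

Let $\mathsf b_t$ be $(\mathfrak L-i\omega)^{-1}$ applied to the form $(\bR,\bR')\mapsto\sum\Psi_nR_nR_n'$. Then $\|\mathsf b_t\|\lesssim1$ and $\|\dot{\mathsf b}_t\|\lesssim\eps$. The modified energy
\[
\tilde{\mathsf E}=\mathsf E-\eps\Re\big(3i\omega e^{-i\omega t}\mathsf b_t(\bR,\bR)\big)
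\]
is still comparable to $\|\bR\|^2$, and
\[
\big|\dot{\tilde{\mathsf E}}\big|\lesssim\eps^2\tilde{\mathsf E}+\|\Res\|\,\tilde{\mathsf E}^{1/2}.
\]
Initially $\|\bR\|=o(\eps)$. Gronwall's inequality and (\ref{res}) give $\|\bR\|\le c\,\eps[\delta+o(1)]$, with $c$ independent of $\delta$. For small $\delta$ this improves the assumption $\|\bR\|\le\eps$, so the bound holds on the whole interval. Finally, $(u^\flat,\dot u^\flat)-[\Psi_0]=O(\eps^{3/2})$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Critical velocities}

Equation (\ref{NLS}) conserves the $L^2$ norm. So, as $\eps\to0$, the fraction of the energy found beyond the bend at $t=\tau_0/\eps^2$ tends to
\[
|\cT|^2=\cos^2\Theta(q)+O\big((J/k)^{1/4}\big).
\]

Take $A_1$ to be the breather (\ref{sol}). At $q=q_\nu$ with $\nu$ odd, $A_3=0$ and $A_2=\cR A_1$ with $|\cR|=1$. The breather returns with its original shape and speed. At $q=q_\nu$ with $\nu$ even, it passes with its original shape and speed. By continuity, each $q_\nu$ lies in a window of nearly total reflection or transmission.

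Between the windows the breather splits. The datum $\cT A_0$ contains one NLS soliton, of relative amplitude $2|\cT|-1$, if $|\cT|>1/2$, and none otherwise \cite{SY74}. The same holds for $\cR A_0$.

For $J/k\to0$, the window velocities in physical units and the corresponding kinetic energies are
\begin{equation}
v_\nu\simeq\frac{J\kappa\,a_{\rm bp}}{4m_0\omega_0\,g_\nu}\ln\frac kJ,\qquad\frac{K_\nu}{\mathcal E}\simeq\frac{J^2\kappa^2}{32\,g_\nu^2\,k\,m_0\omega_0^2}\ln^2\frac kJ . \label{vnu}
\end{equation}
The numbers $g_\nu$ are alternately the roots of $g\tan g=1$ and of $\tan g=-g$, namely $0.860$, $2.029$, $3.426$, $4.913,\dots$ Breathers much faster than $v_1$ pass almost entirely, by Theorem~\ref{th1}(b). A breather at $v_1$ is totally reflected, while one at $v_2\simeq0.42\,v_1$ is totally transmitted. So no critical velocity or kinetic energy separates reflection from transmission.

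Moving finitely many symmetric pairs of sites, while keeping all sites distinct, changes $W_{nm}$ by $O(s^{-3})$. Both theorems remain valid, and only $\gamma$ changes. Thus (\ref{vnu}) is determined by the distant arms of the parabola, and not by the shape of its vertex.

\section{Conclusion}

We have studied the scattering of small moving breathers by a parabolic bend in the dipolar Peyrard--Bishop chain, for any fixed curvature and small $J/k$. The results are the following. 1) The dipole interaction couples each site to its mirror image through a screened Coulomb potential $J\kappa/(4|n|)$. 2) The transmitted fraction of the energy is $\cos^2\Theta+O((J/k)^{1/4})$, with $\Theta$ given by (\ref{Theta}). 3) The single threshold is replaced by alternating velocities of total reflection and total transmission, given by (\ref{vnu}). Their number grows faster than any multiple of $\ln(k/J)$, since $\eta_0$ is arbitrary. 4) This description holds for the full nonlinear chain over times $\tau_0/\eps^2$, for any fixed $\tau_0$.

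The results are asymptotic. We have not computed how small $J/k$ must be. Inserting the parameters of Ref.~\cite{CSAH04} into (\ref{vnu}) gives $v_1\approx6\kappa$~m/s, which is only an indication. The phase $\Theta$ builds up over $|n|\lesssim\kappa/q^2$, so a finite chain must be parabolic over that length to show it. The amplitude tends to zero with all other parameters fixed, so there is no conflict with the threshold observed for narrow breathers in Refs.~\cite{CPAR02,CSAH04}. We expect strong self-trapping to suppress the exchange between the arms, but the crossover between the two regimes remains open.

\end{document}
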